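\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
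\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Polarized endomorphisms and Frobenius morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety in positive characteristic, with finite \'etale fundamental group and generically nef cotangent bundle.
We prove that every polarized endomorphism of $X$ becomes the Frobenius morphism of a variety over a finite field, after an iteration and a purely inseparable cover.
Hence $X$ has a polarized endomorphism exactly when it is universally homeomorphic to a variety defined over a finite field.
No assumption is made on separability, dimension or characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$.

An endomorphism $f$ of a projective variety $X$ is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$.
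Over the complex numbers, a non-uniruled normal projective variety with a polarized endomorphism is a quasi-\'etale quotient of an abelian variety (cf.~\cite[Theorem 4.2]{Fak03}, \cite{NZ10}, \cite[Theorem 1.21]{GKP16}).
In particular, if it is smooth, then its fundamental group is infinite.

In characteristic $p$, results of this kind are known for separable $f$.
Cascini, Meng and Zhang showed that if $K_X$ is pseudo-effective and $\mathbb{Q}$-Cartier, then such an $f$ is quasi-\'etale and $K_X$ is torsion (cf.~\cite[Theorem 1.4]{CMZ20}).
Rai showed that a smooth $X$ with such an $f$, with $\kappa(X)\ge 0$ and with virtually abelian fundamental group, is an \'etale quotient of an abelian variety (cf.~\cite[Theorem 1.1]{Rai26}).

Separability cannot simply be dropped, because the Frobenius morphism of any projective variety over a finite field is polarized.
One may hope that this is the only new phenomenon.
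We say that $f$ is \emph{of Frobenius type} if there exist a normal projective variety $Y_0$ over a finite subfield of $k$, a finite universal homeomorphism $\pi:Y=Y_0\otimes k\to X$ and an integer $a\ge 1$ such that
$$f^a\circ\pi=\pi\circ\Phi,$$
where $\Phi:Y\to Y$ is the $k$-linear Frobenius morphism attached to $Y_0$.

The cotangent bundle of a non-uniruled complex projective manifold is generically nef by Miyaoka \cite{Miy87}.
Taking this property as the hypothesis (cf.~Notation \ref{not-general}), we formulate the problem as follows.

\begin{question}\label{que}
Let $X$ be a smooth projective variety with finite \'etale fundamental group and generically nef cotangent bundle.
Is every polarized endomorphism of $X$ of Frobenius type?
\end{question}

The difficulty is that the differential of $f$ may be neither injective nor zero, and the iterates of $f$ may become inseparable at different rates in different directions.
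Isogenies of abelian varieties do behave in this way.
Our main result answers Question \ref{que} affirmatively.

\begin{mainthm}
Let $X$ be a smooth projective variety with finite \'etale fundamental group and generically nef cotangent bundle.
Then every polarized endomorphism of $X$ is of Frobenius type.
Moreover, $X$ admits a polarized endomorphism if and only if there is a finite universal homeomorphism $Y\to X$ from a variety $Y$ defined over a finite field.
\end{mainthm}

We deduce it from Theorems \ref{thm-criterion} and \ref{thm-pi1}.
Let $c(t)$ be the largest integer $c$ such that $f^t$ factors through the $c$-th iterated relative Frobenius of $X$.
The \emph{Frobenius exponent} of $f$ is
$$\chi(f):=\lim_{t\to\infty}c(t)/t .$$
It satisfies $p^{\chi(f)}\le q$ (cf.~Lemma \ref{lem-exponent}).

\begin{theorem}\label{thm-criterion}
Let $f$ be a $q$-polarized endomorphism of a smooth projective variety $X$.
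Then $\chi(f)$ is a rational number, and the following are equivalent.
\begin{enumerate}
\item $f$ is of Frobenius type.
\item $p^{\chi(f)}=q$.
\end{enumerate}
Both hold if the tangent bundle $T_X$ is not pseudo-effective.
\end{theorem}

\begin{theorem}\label{thm-pi1}
Let $f$ be a $q$-polarized endomorphism of a smooth projective variety $X$.
Suppose that $\Omega_X$ is generically nef and $p^{\chi(f)}<q$.
Then the \'etale fundamental group of $X$ is infinite.
\end{theorem}

The Main Theorem applies to Calabi--Yau varieties through a theorem of Langer.

\begin{corollary}\label{cor-cy}
Let $X$ be a smooth projective variety of dimension $n$ with finite \'etale fundamental group.
Suppose that one of the following holds.
\begin{enumerate}
\item $\Omega_X$ is nef.
\item $K_X\equiv 0$, $X$ is not uniruled, and $p\ge (n-1)(n-2)$.
\end{enumerate}
Then every $q$-polarized endomorphism $f$ of $X$ is of Frobenius type.
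In particular, $f$ is bijective and $q$ is a power of $p$.
\end{corollary}

\begin{remark}[\textbf{The two hypotheses}]
Neither hypothesis of the Main Theorem can be removed.
An elliptic curve with transcendental $j$-invariant has trivial cotangent bundle and has polarized endomorphisms.
The space $\PP^n$ is simply connected and has polarized endomorphisms which are not bijective.
On the other hand, Miyaoka's theorem is not available in characteristic $p$, and we do not know whether generic nefness can be replaced by non-uniruledness beyond Corollary \ref{cor-cy}~(2).
\end{remark}

The starting point for Theorem \ref{thm-pi1} is to divide an iterate of $f$ by a power of Frobenius, at exactly the rate $\chi(f)$.
The quotient $g$ is a morphism on a purely inseparable cover of $X$, and its differential is not nilpotent (cf.~Proposition \ref{prop-model}).
If $p^{\chi(f)}<q$, then $g$ still expands the polarization.
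Assuming that $X$ is simply connected, we proceed as follows:
$$g\ \Rightarrow\ \text{$g$-invariant tower of inseparable covers}\ \Rightarrow\ \text{tower of torsors}.$$
The contradiction then comes from two steps.

\begin{itemize}
\item[(\textbf{Step A})] The tower gives an infinite quotient of Nori's fundamental group scheme on which Frobenius is an embedding of finite index (cf.~Theorem \ref{thm-tower}).
\item[(\textbf{Step B})] A simply connected variety has no such quotient (cf.~Theorem \ref{thm-nori}).
\end{itemize}

Several ideas are borrowed.
The counting of degrees in Proposition \ref{prop-model} is the argument behind the limit degree in difference algebra \cite{Coh65} and behind Willis' tidy subgroups \cite{Wil94}; difference fields were applied to descent problems in dynamics by Chatzidakis and Hrushovski \cite{CH08}.
The Hopf algebra in \textbf{Step A} is built as in Takeuchi's approach to Picard--Vessiot theory \cite{Tak89}.
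In \textbf{Step B}, we carry over to group schemes an argument of Gl\"ockner and Willis on contraction groups \cite[Section 4]{GW10}, and combine it with Esnault and Mehta's solution of Gieseker's conjecture \cite{EM10}.

\section{Preliminaries}

The conventions below remain in force until the end.

\begin{notation}\label{not-general}
Let $X$ be a smooth projective variety of dimension $n\ge 1$, and $H$ an ample divisor on $X$.
\begin{itemize}
\item $F$ is the absolute Frobenius.
\emph{Simply connected} refers to the \'etale fundamental group.
We say that $T_X$ is \emph{pseudo-effective} if so is the tautological class on the bundle $\PP(T_X)$ of rank one quotients.

\item Put $K:=k(X)$ and $K_\infty:=\bigcup_e K^{1/p^e}$.
For a field $K\subseteq M\subseteq K_\infty$, let $\OO_M$ be the integral closure of $\OO_X$ in $M$, and let $X_M$ be the scheme $(X,\OO_M)$.
For a prime divisor $D$ of $X$, the stalk $\OO_{M,D}$ at its generic point is a valuation ring, and $\bigcap_D\OO_{M,D}=k$.
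If $[M:K]<\infty$, then $X_M$ is a normal projective variety and $X_M\to X$ is a finite universal homeomorphism.

\item We write $(X_e,\OO_e)$ when $M=K^{1/p^e}$, and $(X_\infty,\OO_\infty)$ when $M=K_\infty$.
The map $x\mapsto x^{p^e}$ identifies the scheme $X_e$ with $X$, and then $X_{e+1}\to X_e$ becomes the faithfully flat morphism $F$.
On $X_\infty$, the morphism $F$ is invertible.

\item A \emph{reflexive sheaf on $X_\infty$} means the pullback $\cE$ of a coherent reflexive sheaf $\cE_e$ on some $X_e$.
A homomorphism of such sheaves is defined over some $X_e$.
Identifying $X_e$ with $X$, put
$$\deg\cE:=p^{-e}c_1(\cE_e)\cdot H^{n-1},\qquad d_2(\cE):=p^{-2e}\ch_2(\cE_e)\cdot H^{n-2}\quad(n\ge2).$$
These numbers do not depend on $e$.
Let $\mu_{\max}(\cE)$ be the supremum of $\deg\cG/\operatorname{rank}\cG$ over the non-zero reflexive subsheaves $\cG\subseteq\cE$.

\item Let $\cG$ be a coherent sheaf on $X_M$, with $M\subseteq K^{1/p^e}$.
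We denote by $[\cG]$ the pullback to $X_\infty$ of $(\cG\otimes_{\OO_M}\OO_e)^{\vee\vee}$.

\item A reflexive sheaf $\cE$ on $X_\infty$ is \emph{generically $H$-nef} if $\deg\cG\ge 0$ for every generically surjective map $\cE\to\cG$ to a reflexive sheaf.
We say that $\Omega_X$ is \emph{generically $H$-nef} if $[\Omega_X]$ is.
This means that all torsion-free quotients of all $F^{e*}\Omega_X$ have non-negative $H$-degree.
We say that $\Omega_X$ is \emph{generically nef} if this holds for every ample $H$.
Our proofs use it only for one $H$ with $f^*H\sim qH$.
\end{itemize}
\end{notation}

A torsion-free sheaf on $X$ is \emph{strongly semistable} if all its Frobenius pullbacks are slope $H$-semistable.
We need the following results of Langer.

\begin{theorem}[{cf.~\cite[Theorems 2.7, 4.2 and 6.1]{Lan04}, \cite[Theorem 4.1]{Lan11}}]\label{thm-langer}
The following hold on $X$.
\begin{enumerate}
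\item For a torsion-free sheaf $\cE$ and $e\gg0$, the Harder--Narasimhan factors of $F^{e*}\cE$ are strongly semistable.
\item The reflexive tensor product of strongly semistable sheaves is strongly semistable.
\item The semistable sheaves with a given Hilbert polynomial form a bounded family.
\item Let $n\ge2$, and let $\cE$ be a strongly semistable reflexive sheaf with $c_1(\cE)\cdot H^{n-1}=\ch_2(\cE)\cdot H^{n-2}=0$.
Then $\cE$ is locally free and its Chern classes are numerically trivial.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-slopes}
Let $\cE$ be a reflexive sheaf on $X_\infty$, and let $f:X\to X$ satisfy $f^*H\sim qH$ with $q>1$.
Consider the flat endomorphism $h:=f^s\circ F^j$ of $X_\infty$, where $s\ge0$ and $j\in\Z$.
\begin{enumerate}
\item $\deg h^*\cE=q^sp^j\deg\cE$ and $d_2(h^*\cE)=(q^sp^j)^2d_2(\cE)$.
\item $\mu_{\max}(\cE)<\infty$.
\item Generic $H$-nefness is preserved by $h^*$, by direct sums and by reflexive tensor products.
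\item If $\Omega_X$ is generically $H$-nef and $\tau:X'\to X$ is a connected finite \'etale cover, then $\Omega_{X'}$ is generically $\tau^*H$-nef.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $f$ is finite and flat of degree $q^n$, and $F^*$ multiplies $\ch_i$ by $p^i$.
So (1) follows from the projection formula.
Theorem \ref{thm-langer}~(1) gives (2).
It also shows that $\cE$ is generically $H$-nef if and only if, for $e\gg0$, the sheaf $\cE_e$ is filtered by strongly semistable sheaves of non-negative degree.
Strong semistability is preserved by finite pullback, for the pulled-back polarization.
Together with Theorem \ref{thm-langer}~(2), this gives (3) and (4).
\end{proof}

\begin{theorem}[{cf.~\cite[Theorem 1.1]{EM10}}]\label{thm-em}
Suppose that $X$ is simply connected.
Let $\cE_0,\cE_1,\dots$ be vector bundles on $X$ with $F^*\cE_{i+1}\cong\cE_i$ for all $i$.
Then every $\cE_i$ is trivial.
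\end{theorem}

The next lemma is a variant of \cite[Theorem 1.2]{EM11}; we derive it from Theorem \ref{thm-em}.

\begin{lemma}\label{lem-F-trivial}
Suppose that $X$ is simply connected, and let $\cE$ be as in Theorem \ref{thm-langer}~(4).
Then $F^{j*}\cE$ is trivial for some $j\ge0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-langer}~(3) and (4), there are a scheme $S$ of finite type, a vector bundle $\cU$ on $X\times S$ and points $s_j\in S(k)$ with $\cU_{s_j}\cong F^{j*}\cE$.
Define subsets by the following conditions on geometric points:
$$\Gamma:=\{(s,s')\in S\times S\mid F^*(\cU_s)\cong\cU_{s'}\},\qquad S_0:=\{s\in S\mid \cU_s\text{ is trivial}\}.$$
Since $F^*(\cU_s)=(F_{X\times S}^*\cU)_s$, both are images of Isom schemes of finite type.
Hence they are constructible.

Let $k'$ be the ultrapower of $k$ along a non-principal ultrafilter on the natural numbers.
It is an algebraically closed field, and $X_{k'}$ is simply connected because $X$ is proper.
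The sequence $(s_{j-i})_{j\ge i}$ defines a point $t_i\in S(k')$, and $(t_{i+1},t_i)\in\Gamma(k')$ by \L o\'s's theorem.
By Theorem \ref{thm-em} for $X_{k'}$, we have $t_0\in S_0(k')$.
So $s_j\in S_0$ for some $j$.
\end{proof}

Finally, we recall the basic properties of Nori's fundamental group scheme $\pi^N(X)$, taken at a fixed point of $X(k)$.

\begin{theorem}[{cf.~\cite[Chapters I and II]{Nor82}}]\label{thm-nori-basic}
Homomorphisms from $\pi^N(X)$ to a finite group scheme $G$ correspond, functorially in $G$, to pointed $G$-torsors over $X$.
The functor sending a finite-dimensional representation of $\pi^N(X)$ to the associated vector bundle is fully faithful.
\end{theorem}

\begin{lemma}\label{lem-commutative}
If $X$ is simply connected, then the finite commutative quotients of $\pi^N(X)$ have bounded order.
\end{lemma}

\begin{proof}
Let $G$ be such a quotient.
The corresponding torsor is classified, functorially in $G$, by a homomorphism $G^\vee\to\Pic^\tau_{X/k}$ from the Cartier dual (cf.~\cite[Chapter III, Proposition 4.16]{Mil80}).
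This is a closed immersion, since otherwise the torsor would reduce to a proper subgroup of $G$.
The abelian variety $(\Pic^0_{X/k})_{\rm red}$ has no non-zero torsion point of order prime to $p$, so it is zero.
Thus the group scheme $\Pic^\tau_{X/k}$, which is of finite type, is finite.
\end{proof}

\section{Frobenius exponent and invariant models}

In this section, $f:X\to X$ satisfies $f^*H\sim qH$ with $q>1$.
Let $\varphi:K_\infty\to K_\infty$ be the field embedding induced by $f$.
Then $c(t)$ is the largest integer $c$ with $\varphi^t(K)\subseteq K^{p^c}$.

\begin{lemma}\label{lem-exponent}
The limit $\chi(f)$ exists and equals $\sup_{t\ge1} c(t)/t$.
Moreover, $1\le p^{\chi(f)}\le q$.
\end{lemma}

\begin{proof}
Clearly $c(s+t)\ge c(s)+c(t)\ge0$.
Comparing $[K:\varphi^t(K)]=q^{nt}$ with $[K:K^{p^c}]=p^{nc}$, we get $p^{c(t)}\le q^t$.
Now apply Fekete's lemma.
\end{proof}

\begin{proposition}\label{prop-model}
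There are integers $a\ge1$ and $b\ge0$ with $\chi(f)=b/a$, such that the embedding
$$u:K_\infty\to K_\infty,\qquad u(x):=\varphi^a(x)^{1/p^b},$$
and the compositum $M$ of all the fields $u^t(K)$, $t\ge0$, have the following properties.
\begin{enumerate}
\item $M$ is finite over $K$, and $u(M)\subseteq M$.
\item $u^t(M)\not\subseteq M^p$ for every $t\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\chi:=\chi(f)$.
Choose integers $a\ge1$ and $b\ge0$ with
$$0\le b-a\chi<1/n.$$
This is clearly possible if $\chi$ is rational.
If $\chi$ is irrational, it is possible because the positive multiples of $\chi$ are dense modulo $\Z$.

Let $J_t$ be the compositum of $K,u(K),\dots,u^t(K)$.
Then $J_t\subseteq K^{1/p^{e_t}}$, where
$$e_t:=\max_{0\le s\le t}\bigl(bs-c(as)\bigr).$$
Since $e_t/t\to b-a\chi$, we have $[J_t:K]\le p^{ne_t}<p^t$ for $t\gg0$.
So $J_{t+1}=J_t$ for some $t$.
As $J_{t+1}=K\cdot u(J_t)$, the chain is constant from there on, and $M=J_t$.
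This proves (1).

Choose $e$ with $M\subseteq K^{1/p^e}$.
From $u^s(K)\subseteq M$ we get $c(as)\ge bs-e$ for all $s$.
Hence $a\chi\ge b$, and therefore $\chi=b/a$.

Suppose that $u^t(M)\subseteq M^p$.
Then $u^{ts}(K)\subseteq M^{p^s}\subseteq K^{p^{s-e}}$, so $c(ats)\ge bts+s-e$ for all $s$.
This gives $\chi\ge (bt+1)/(at)>b/a$, which is absurd.
So (2) holds.
\end{proof}

\begin{notation}\label{not-tower}
Fix $a,b,u,M$ as in Proposition \ref{prop-model}.
\begin{enumerate}
\item $g:=f^a\circ F^{-b}$ is the endomorphism of $X_\infty$ inducing $u$.
It descends to an endomorphism of the scheme $X_L$ for every field $K\subseteq L\subseteq K_\infty$ with $u(L)\subseteq L$.
Note that $u(k)=k$, but $u$ need not be $k$-linear.
\item $m:=q^a/p^b=(q/p^{\chi(f)})^a\ge1$.
\item For $i\ge0$, the fields $M\cdot u^t(M^{1/p^i})$ decrease with $t$ and lie between $M$ and $M^{1/p^i}$.
Let $M_i$ be their common value for $t\gg0$.
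Thus $M=M_0\subseteq M_1\subseteq\cdots$.
Put $E:=\bigcup_iM_i$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem-tower}
There is an integer $r\ge1$ such that the following hold for all $i\ge0$.
\begin{enumerate}
\item $M\cdot u(M_i)=M_i$.
\item $M\cdot M_{i+1}^p=M_i$.
\item $[M_i:M]=p^{ri}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow at once from the definition.
Write $[M_1:M]=p^r$ and $M_1=M(y_1,\dots,y_r)$, where $y_l^p\in M$.
By Proposition \ref{prop-model}~(2), $r\ge1$.
By (2), for $i\ge1$,
$$[M_i:M_{i-1}]=[M\cdot M_{i+1}^p:M\cdot M_i^p]\le[M_{i+1}:M_i].$$
So $[M_{i+1}:M_i]\ge p^r$ for all $i$.

Conversely, $u^t(M^{1/p})\subseteq M(y_1,\dots,y_r)$ for $t\gg0$.
Take $p^i$-th roots and apply $u^s$ with $s\gg0$.
We obtain
$$u^{s+t}(M^{1/p^{i+1}})\subseteq M_i(z_1,\dots,z_r),\qquad z_l:=u^s(y_l^{1/p^i}).$$
Here $z_l^p\in u^s(M^{1/p^i})\subseteq M_i$.
Hence $[M_{i+1}:M_i]\le p^r$, and (3) follows.
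\end{proof}

\section{Group schemes with open Frobenius}

This section does not involve $f$. Its goal is Theorem \ref{thm-nori}.

\begin{notation}\label{not-groups}
Let $\Pi=\Spec A$ be an inverse limit of finite connected group schemes over $k$.
\begin{enumerate}
\item A \emph{subgroup} is a closed subgroup scheme.
If $U$ is normal, then $NU$ denotes the inverse image of the image of $N$ in $\Pi/U$.
The isomorphism theorems and the modular law hold as for abstract groups.

\item A subgroup is \emph{open} if it contains the kernel of a finite quotient, or equivalently, if its ideal is finitely generated.
So an open subgroup of an open subgroup is open.
Every subgroup $N$ is the intersection of the subgroups $NU$ with $U$ open and normal.

\item $\sigma$ denotes the absolute Frobenius of $\Pi$.
It is the homomorphism $\Pi\to\Pi^{(p)}$ followed by a twist of the ground field.
So images and inverse images of subgroups under $\sigma$ are subgroups, and $\sigma^{-1}N$ is normal if $N$ is.
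We have $\sigma N\subseteq N$ for every subgroup $N$.
Every open subgroup contains $\sigma^j\Pi$ for $j\gg0$.

\item We call $\Pi$ \emph{$F$-open} if $\Pi\ne1$, the map $\sigma$ is a closed immersion (i.e., $A^p=A$), and $\sigma\Pi$ is open.
Then $\sigma$ identifies the subgroups of $\Pi$ with those of $\sigma\Pi$, respecting products, normality, openness and commutativity.
By (3), the chain $\sigma^j\Pi$ is strictly decreasing, so $\Pi$ is infinite.
\end{enumerate}
\end{notation}

\begin{theorem}\label{thm-nori}
Let $X$ be a simply connected smooth projective variety.
Then $\pi^N(X)$ has no $F$-open quotient.
\end{theorem}

Two lemmas are needed first.

\begin{lemma}\label{lem-F-open}
Let $\Pi$ be $F$-open.
\begin{enumerate}
\item Every open subgroup $U$ of $\Pi$ is $F$-open.
\item Let $Z\ne\Pi$ be a normal subgroup with $\sigma^{-1}Z=Z$.
Then $\Pi/Z$ is $F$-open, and the image of its Frobenius has index $[\Pi:Z\cdot\sigma\Pi]$.
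\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring of $U$ is a quotient of $A$, so its Frobenius is surjective.
The subgroup $\sigma U$ is open in $\sigma\Pi$, hence in $\Pi$ and in $U$.
Also $U\ne1$, since $\Pi$ is infinite.

(2) The Frobenius of $\Pi/Z$ has trivial kernel $\sigma^{-1}Z/Z$, so it is a closed immersion.
Its image is the open subgroup $(Z\cdot\sigma\Pi)/Z$.
\end{proof}

The following lemma and its proof are modelled on \cite[Proposition 4.1]{GW10}.

\begin{lemma}\label{lem-normal}
Every $F$-open group scheme has an $F$-open quotient $\Pi$ with an open subgroup $N$ such that $\sigma^iN$ is normal in $\Pi$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Take an $F$-open quotient $\Pi$ for which $[\Pi:\sigma\Pi]$ is minimal.
Let $N_i$ be the largest normal subgroup of $\Pi$ contained in the open subgroup $\sigma^i\Pi$.
Then $N_i$ is open.
Put $W_i:=\sigma^{-i}N_i$, so that $W_i$ is normal and $N_i=\sigma^iW_i$.
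The subgroup $\sigma^{-1}N_{i+1}$ is normal and lies in $\sigma^i\Pi$, hence in $N_i$.
Therefore
$$W_{i+1}\subseteq W_i,\qquad N_{i+1}\subseteq\sigma N_i.$$
Put $W:=\bigcap_iW_i$.
It suffices to show that $W$ is open.
Indeed, then $W_i=W$ for all $i\ge i_0$, and $N:=\sigma^{i_0}W$ satisfies $\sigma^iN=N_{i+i_0}$.

We claim that $W\not\subseteq\sigma\Pi$.
Otherwise $W_i\subseteq\sigma\Pi$ for some $i$, because the ideal of $\sigma\Pi$ is finitely generated.
Then $N_i\subseteq\sigma^{i+1}\Pi$, so $N_i\subseteq N_{i+1}\subseteq\sigma N_i$.
Iterating, $N_i\subseteq\bigcap_j\sigma^j\Pi=1$.
This is impossible, as $N_i$ is open and $\Pi$ is infinite.

The normal subgroups $Z_j:=\sigma^{-j}W$ increase with $j$.
For an open normal subgroup $U$, let $Z(U)$ be the value of $Z_jU$ for $j\gg0$.
Put $Z:=\bigcap_UZ(U)$.
This is a normal subgroup containing all the $Z_j$.
If $U\subseteq\sigma\Pi$ and $j\gg0$, then the modular law gives
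$$Z\cap\sigma\Pi\ \subseteq\ Z_jU\cap\sigma\Pi=(Z_j\cap\sigma\Pi)U=\sigma(Z_{j+1})U\ \subseteq\ \sigma(Z)U.$$
Intersecting over $U$, we get $Z\cap\sigma\Pi\subseteq\sigma Z$.
Thus $\sigma^{-1}Z=Z$.
By the claim, $[\Pi:Z\cdot\sigma\Pi]<[\Pi:\sigma\Pi]$.
So $Z=\Pi$, by Lemma \ref{lem-F-open}~(2) and minimality.

In particular, $Z_j\cdot\sigma\Pi=\Pi$ for some $j$.
Applying $\sigma^i$, we get $\sigma^i\Pi\subseteq Z_j\cdot\sigma^{i+1}\Pi$.
By induction, $\Pi=Z_j\cdot\sigma^i\Pi$ for all $i$, and hence $Z_j=\Pi$.
This means that $\sigma^j\Pi\subseteq W$, so $W$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nori}]
Suppose that there is an $F$-open quotient $\Pi=\Spec A$.
We may assume that $\Pi$ has a subgroup $N$ as in Lemma \ref{lem-normal}.
Fix $l\ge1$, and consider the finite group schemes
$$G_i:=\sigma^iN/\sigma^{i+l}N\qquad(i\ge0).$$
The group $\Pi$ acts on $G_i$ by conjugation.
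So the coordinate ring $V_i$ of $G_i$ is a finite-dimensional representation of $\Pi$.
Let $\cE_i$ be the associated vector bundle on $X$.

The map $\sigma$ induces an isomorphism of schemes $G_i\to G_{i+1}$.
It is equivariant with respect to $\sigma:\Pi\to\Pi$, because the absolute Frobenius commutes with the conjugation morphism.
Hence a basis of $V_{i+1}$ with matrix coefficients $a_{st}\in A$ pulls back to a basis of $V_i$ with matrix coefficients $a_{st}^p$.
Therefore $\cE_i\cong F^*\cE_{i+1}$.

By Theorem \ref{thm-em}, $\cE_0$ is trivial.
By Theorem \ref{thm-nori-basic}, $\Pi$ acts trivially on $V_0$.
In particular, $N/\sigma^lN$ is commutative.
As $l$ is arbitrary, $N$ is commutative.
Since $\sigma^j\Pi\subseteq N$ for some $j$, the group $\Pi$ is commutative as well.
But $\Pi$ is infinite, contradicting Lemma \ref{lem-commutative}.
\end{proof}

\section{Invariant towers of inseparable covers}

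In this section, we turn the tower of Notation \ref{not-tower} into a tower of torsors.

\begin{theorem}\label{thm-tower}
Let $X$ be a simply connected smooth projective variety, and let $f:X\to X$ satisfy $f^*H\sim qH$ with $H$ ample.
Suppose that $\Omega_X$ is generically $H$-nef and $p^{\chi(f)}<q$.
Then $\pi^N(X_e)$ has an $F$-open quotient for some $e\ge0$.
\end{theorem}

\noindent\textbf{The proof of Theorem \ref{thm-tower} occupies the rest of this section.}
We use Notation \ref{not-tower}.
By assumption, $m>1$.
Also $n\ge2$, since $\Omega_{\PP^1}$ is not generically nef.
Regard $\OO_{M_i}$ as a coherent sheaf on $X_M$, and put
$$\cA_i:=[\OO_{M_i}].$$
This is a reflexive sheaf on $X_\infty$, with generic fibre $M_i\otimes_MK_\infty$.
For every prime divisor $D$, the ring $\OO_{M_i,D}$ is a finite free module over the discrete valuation ring $R_D:=\OO_{M,D}$.
So the stalk of $\cA_i$ at $D$ is $\OO_{M_i,D}\otimes_{R_D}\OO_{\infty,D}$.

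\begin{lemma}\label{lem-degree}
We have $\deg\cA_i\ge0$.
\end{lemma}

\begin{proof}
Put $V:=X_{M_i}$.
By construction, $M_i$ is a compositum of finitely many fields of the form $\varphi^s(K)^{p^j}$ with $s\ge0$ and $j\in\Z$.
For each of them, $f^s\circ F^j$ descends to a morphism of schemes $h:V\to X$.
As $k$ is perfect, differentials over $k$ and over $\F_p$ agree, so we have maps $h^*\Omega_X\to\Omega_V$.
Their sum is generically surjective, because these fields generate $M_i$.
By Lemma \ref{lem-slopes}~(3), the sheaf $[\Omega_V]$ and its reflexive tensor powers are generically $H$-nef.

Choose $e$ with $M_i\subseteq K^{1/p^e}$.
Let $\cI$ be the kernel of the multiplication map
$$\OO_{M_i}\otimes_{\OO_M}\OO_e\to\OO_e.$$
Then $\cI$ is nilpotent, and $\cI/\cI^2$ is the pullback of $\Omega_{V/X_M}$ to $X_e$.
So $\cI^j/\cI^{j+1}$ is a quotient of the pullback of $\Omega_V^{\otimes j}$.
Hence it has non-negative degree modulo torsion, and its torsion has effective first Chern class.
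The sheaf $\OO_{M_i}\otimes_{\OO_M}\OO_e$ agrees with its reflexive hull in codimension one.
Summing over $j$, we obtain the lemma.
\end{proof}

\begin{lemma}\label{lem-free}
The sheaf $\cA_i$ is a free $\OO_\infty$-module.
\end{lemma}

\begin{proof}
Since $u(M_i)\subseteq M_i$, there is a natural map $g^*\OO_{M_i}\to\OO_{M_i}$ of sheaves on $X_M$.
At the generic point, it is
$$M_i\otimes_{M,u}M\to M_i,\qquad x\otimes y\mapsto u(x)y.$$
This is surjective by Lemma \ref{lem-tower}~(1), hence bijective.
As $g$ is flat on $X_\infty$, we obtain an injective map $\iota:g^*\cA_i\to\cA_i$ between sheaves of the same rank.
So $m\deg\cA_i\le\deg\cA_i$ by Lemma \ref{lem-slopes}~(1).
By Lemma \ref{lem-degree}, $\deg\cA_i=0$.
Thus the divisor of $\det\iota$ is zero, and $\iota$ is an isomorphism by reflexivity.

It follows that
$$m\,\mu_{\max}(\cA_i)\le\mu_{\max}(g^*\cA_i)=\mu_{\max}(\cA_i)<\infty,\qquad m^2d_2(\cA_i)=d_2(\cA_i).$$
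So $\mu_{\max}(\cA_i)\le0$ and $d_2(\cA_i)=0$.
Therefore $\cA_i$ is the pullback of a sheaf on some $X_e$ satisfying the hypotheses of Theorem \ref{thm-langer}~(4).
We conclude by Lemma \ref{lem-F-trivial}.
\end{proof}

Put $A_i:=H^0(X_\infty,\cA_i)$.
By reflexivity,
$$A_i=\bigcap_D\ \OO_{M_i,D}\otimes_{R_D}\OO_{\infty,D}\ \subseteq\ M_i\otimes_MK_\infty.$$
So $k=A_0\subseteq A_1\subseteq\cdots$ are $k$-algebras.
Let $A$ be their union.
By Lemma \ref{lem-free}, $\dim_kA_i=p^{ri}$, and multiplication on the second factor gives isomorphisms
\begin{equation}\label{eq-free}\tag{\dag}
A_i\otimes_k\OO_{\infty,D}=\OO_{M_i,D}\otimes_{R_D}\OO_{\infty,D},\qquad A_i\otimes_kK_\infty=M_i\otimes_MK_\infty.
\end{equation}
The next claim says that the sheaves $\cA_i$ are already trivialized by the tower itself.

\begin{claim}\label{cl-galois}
We have $A_i\subseteq M_i\otimes_ME$.
\end{claim}

\begin{proof}
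Consider the ring endomorphism $w:=u\otimes u$ of $M_i\otimes_MK_\infty$.
Since $u$ maps $\OO_{\infty,f^a(D)}$ into $\OO_{\infty,D}$ for every $D$, we have $w(A_i)\subseteq A_i$.
Since $u(k)=k$, the image $w(A_i)$ is a $k$-subspace.
By \eqref{eq-free}, its $K_\infty$-span contains $u(M_i)\otimes1$, so it is everything by Lemma \ref{lem-tower}~(1).
Comparing dimensions, $w(A_i)=A_i$.

Now $A_i\subseteq M_i\otimes_MM^{1/p^j}$ for some $j$, and $u^t(M^{1/p^j})\subseteq M_j$ for $t\gg0$.
Hence $A_i=w^t(A_i)\subseteq M_i\otimes_MM_j$.
\end{proof}

\begin{claim}\label{cl-hopf}
Put $S_D:=\OO_{E,D}$.
Then $\Pi:=\Spec A$ is a group scheme acting on $\Spec E$.
This action makes $\Spec E$ a $\Pi$-torsor over $M$, and $\Spec S_D$ a $\Pi$-torsor over $R_D$ for every $D$.
\end{claim}

\begin{proof}
Express a $k$-basis of $A_i$ in terms of an $R_D$-basis of $\OO_{M_i,D}$.
By \eqref{eq-free} and Claim \ref{cl-galois}, the resulting matrix is invertible over $\OO_{\infty,D}$ and has entries in $E$.
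So it is invertible over $S_D=\OO_{\infty,D}\cap E$.
Taking the union over $i$, we obtain
\begin{equation}\label{eq-torsor}\tag{\dag\dag}
A\otimes_kS_D=S_D\otimes_{R_D}S_D,\qquad A\otimes_kE=E\otimes_ME.
\end{equation}
Since $\bigcap_DS_D=k$, it follows that $A=\bigcap_D S_D\otimes_{R_D}S_D$ inside $E\otimes_ME$.
In particular, $A$ is stable under the exchange of the two factors.
So \eqref{eq-torsor} also holds for multiplication on the first factor.
Therefore
$$S_D\otimes_{R_D}S_D\otimes_{R_D}S_D=(S_D\otimes_{R_D}S_D)\otimes_{S_D}(S_D\otimes_{R_D}S_D)=A\otimes_kS_D\otimes_kA,$$
and the intersection of these rings inside $E\otimes_ME\otimes_ME$ is $A\otimes_kA$.

Consequently, the maps
$$x\otimes y\mapsto x\otimes1\otimes y,\qquad x\otimes y\mapsto xy,\qquad x\otimes y\mapsto y\otimes x$$
restrict to $k$-algebra homomorphisms $A\to A\otimes_kA$, $A\to k$ and $A\to A$.
These three maps are the composition, the unit and the inverse of the groupoid $\Spec(E\otimes_ME)\rightrightarrows\Spec E$.
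By \eqref{eq-torsor}, $A^{\otimes j}$ embeds in the $(j+1)$-fold tensor power of $E$ over $M$.
So the groupoid axioms restrict to the axioms of a Hopf algebra on $A$.
For the same reason,
$$S_D\to S_D\otimes_{R_D}S_D=A\otimes_kS_D,\qquad x\mapsto x\otimes1,$$
is a coaction, and likewise for $E$.
As $S_D$ is faithfully flat over $R_D$, the torsor condition is exactly \eqref{eq-torsor}.
\end{proof}

\begin{claim}\label{cl-F-open}
The group scheme $\Pi$ is $F$-open.
\end{claim}

\begin{proof}
By Lemma \ref{lem-tower}~(2), the $p$-th powers of elements of $M_{i+1}\otimes_MK_\infty$ span $M_i\otimes_MK_\infty$.
By \eqref{eq-free}, the $k$-subspace $A_{i+1}^p$ is therefore contained in $A_{i+1}\cap(M_i\otimes_MK_\infty)=A_i$, and it spans $M_i\otimes_MK_\infty$.
Hence
$$A_{i+1}^p=A_i.$$
So $A^p=A$, and every element of $A$ has a $p$-power in $k$.
Thus the finitely generated Hopf subalgebras of $A$ are finite and local, and $\Pi$ is an inverse limit of finite connected group schemes.
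Also $\Pi\ne1$, since $r\ge1$.

Let $\mathfrak m$ be the maximal ideal of $A_1$, and let $i\ge1$.
The kernel of the $p$-th power map on $A_i$ has codimension $\dim_kA_{i-1}=p^{r(i-1)}$, and it contains $\mathfrak mA_i$.
Since $M_i\otimes_MK_\infty$ is free of rank $p^{r(i-1)}$ over $M_1\otimes_MK_\infty$, the ideal $\mathfrak mA_i$ has the same codimension, by \eqref{eq-free}.
Hence the ideal of $\sigma\Pi$ is $\mathfrak mA$, which is finitely generated.
\end{proof}

\begin{proof}[{\bf End of Proof of Theorem \ref{thm-tower}}]
Fix $e$ with $M\subseteq K^{1/p^e}$.
Let $G=\Spec B$ be a finite quotient of $\Pi$, and let $E_G\subseteq E$ be the subfield of invariants of its kernel.
By Claim \ref{cl-hopf}, $\Spec E_G$ is a $G$-torsor over $M$, and $\Spec\OO_{E_G,D}$ is a $G$-torsor over $R_D$ for every $D$.
Moreover, \eqref{eq-torsor} restricts to $\OO_{E_G,D}\otimes_{R_D}S_D=B\otimes_kS_D$.
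Put
$$\cP_G:=(\OO_{E_G}\otimes_{\OO_M}\OO_e)^{\vee\vee}.$$
By reflexivity, this is a sheaf of algebras on $X_e$ with a coaction of $B$, and its pullback to $X_\infty$ is $B\otimes_k\OO_\infty$.
So $\cP_G$ is locally free, by faithfully flat descent.
The natural map $\cP_G\otimes\cP_G\to B\otimes_k\cP_G$ of vector bundles is an isomorphism in codimension one, hence everywhere.
Thus $P_G:=\Spec\cP_G$ is a $G$-torsor over $X_e$.

These torsors are compatible as $G$ varies.
They are canonically pointed, since each fibre has a single $k$-point.
By Theorem \ref{thm-nori-basic}, they define a homomorphism $\pi^N(X_e)\to\Pi$.
Let $\Pi'$ be its image, and let $G'$ be the image of $\Pi'$ in $G$.

The torsor $P_G$ reduces to $G'$, so the quotient of $P_G$ by $G'$ has a section over $X_e$.
At the generic point, this section is an $M$-embedding of the field $(E_G)^{G'}$ into $K^{1/p^e}$.
Therefore
$$[G:G']=[(E_G)^{G'}:M]\le[K^{1/p^e}:M].$$
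The bound does not depend on $G$.
Choosing $G$ with $[G:G']$ maximal, we see that $\Pi'$ is the inverse image of $G'$.
So $\Pi'$ is open in $\Pi$.
By Claim \ref{cl-F-open} and Lemma \ref{lem-F-open}~(1), $\Pi'$ is $F$-open.
\end{proof}

\section{Proof of Theorem \ref{thm-criterion}}

We keep Notation \ref{not-tower}.
The main point is the following descent statement.

\begin{proposition}\label{prop-descent}
If $p^{\chi(f)}=q$, then $f$ is of Frobenius type.
\end{proposition}

\begin{proof}
We have $q^a=p^b$, so $b\ge1$.
Let $\pi:Y:=X_M\to X$ be the projection.
Since
$$\varphi^a(M)=u(M)^{p^b}\subseteq M^{p^b},$$
the morphism $f^a$ lifts to the $k$-endomorphism $f_Y=g\circ F^b$ of $Y$.
Its degree is $q^{an}=[M:M^{p^b}]$.
Hence $u(M)=M$.
So $g:Y\to Y$ is an integral birational morphism of normal schemes, and thus an isomorphism.

Put $L:=\pi^*\OO_X(p^bH)$, which is ample.
Then
$$g^*L\cong f_Y^*\pi^*\OO_X(H)\cong\pi^*\OO_X(q^aH)=L.$$
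So $g$ induces an automorphism $\theta$ of the graded ring $R:=\bigoplus_{j\ge0}H^0(Y,L^j)$, with $\theta(\lambda s)=\lambda^{1/p^b}\theta(s)$ for $\lambda\in k$.
Apply Lang's theorem for $\GL$ to each graded piece.
It shows that the fixed ring $R^\theta$ satisfies $R=R^\theta\otimes_{\F_{p^b}}k$.
Hence $Y=Y_0\otimes k$, where $Y_0:=\Proj R^\theta$ is a normal projective variety over $\F_{p^b}$.

The function field of $Y_0$ is fixed pointwise by $u$.
So the $k$-linear map $\varphi^a$ raises its elements to the power $p^b$.
Therefore $f_Y$ is the Frobenius morphism attached to $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
The exponent $\chi(f)$ is rational by Proposition \ref{prop-model}.
By Proposition \ref{prop-descent}, (2) implies (1).

Assume (1).
Say $f^{a'}$ lifts to the Frobenius morphism of $Y=Y_0\otimes k$, with $Y_0$ defined over $\F_{p^{b'}}$.
Comparing degrees, $q^{a'}=p^{b'}$.
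Choose $e$ with $k(Y)\subseteq K^{1/p^e}$.
Then
$$\varphi^{a't}(K)\subseteq k(Y)^{p^{b't}}\subseteq K^{p^{b't-e}}$$
for all $t$, so $\chi(f)\ge b'/a'$.
With Lemma \ref{lem-exponent}, this gives (2).

Finally, suppose that $p^{\chi(f)}<q$.
We show that $T_X$ is pseudo-effective.
The map $h_t:=f^t\circ F^{-c(t)}$ descends to a finite morphism $X\to X$, which is $k$-linear after twisting the $k$-structure of the source.
We have $h_t^*H\equiv m_tH$, where
$$m_t=q^t/p^{c(t)}\ge(q/p^{\chi(f)})^t\longrightarrow\infty.$$
By the maximality of $c(t)$, the differential $T_X\to h_t^*T_X$ is non-zero.
Choose $l$ such that $T_X(lH)$ is globally generated.
Then $(h_t^*T_X)(lH)$ has a non-zero section.
Push its divisor forward along the finite map $\PP(h_t^*T_X)\to\PP(T_X)$.
We see that $\zeta+(l/m_t)H$ is numerically equivalent to an effective $\mathbb{Q}$-divisor, where $\zeta$ is the tautological class.
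Letting $t\to\infty$, we conclude that $\zeta$ is pseudo-effective.
\end{proof}

\section{Proofs of Theorem \ref{thm-pi1}, Main Theorem and Corollary \ref{cor-cy}}

\begin{proof}[Proof of Theorem \ref{thm-pi1}]
Suppose that the \'etale fundamental group is finite.
Let $\tau:X'\to X$ be the universal \'etale cover, and put $K':=k(X')$.
Then $f$ lifts to an endomorphism $f'$ of $X'$ with $f'^*\tau^*H\sim q\tau^*H$.
By Lemma \ref{lem-slopes}~(4), $\Omega_{X'}$ is generically $\tau^*H$-nef.
As $K'/K$ is separable, $K\cap K'^{p^c}=K^{p^c}$ for all $c\ge0$.
Hence $\chi(f')\le\chi(f)$, and $p^{\chi(f')}<q$.

By Theorem \ref{thm-tower}, $\pi^N(X'_e)$ has an $F$-open quotient for some $e$.
But $X'_e$ is a simply connected smooth projective variety.
This contradicts Theorem \ref{thm-nori}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $f$ be a $q$-polarized endomorphism of $X$.
By Theorem \ref{thm-pi1} and Lemma \ref{lem-exponent}, $p^{\chi(f)}=q$.
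So $f$ is of Frobenius type by Theorem \ref{thm-criterion}.
This also gives the ``only if'' part.

Conversely, let $\pi:Y\to X$ be a finite universal homeomorphism, with $Y$ defined over a finite field.
Some power of the Frobenius morphism of $Y$ factors as $\rho\circ\pi$ with $\rho:X\to Y$ finite.
Take an ample line bundle $L$ on $Y$ with $(\rho\circ\pi)^*L\cong L^Q$, where $Q>1$.
Then $\rho^*L$ is ample and $(\pi\circ\rho)^*\rho^*L\cong(\rho^*L)^Q$.
So $\pi\circ\rho$ is a polarized endomorphism of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cy}]
In case (1), $\Omega_X$ is generically nef, as one sees by restricting to a general complete intersection curve.
In case (2), we use Langer's theorem \cite{Lan15}: if $X$ is a non-uniruled smooth projective $n$-fold with $K_X\equiv0$ and $p\ge(n-1)(n-2)$, then $T_X$ is strongly semistable for every polarization.
Since $T_X$ has degree zero, $\Omega_X$ is again generically nef.

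By the Main Theorem, $f$ is of Frobenius type.
An iterate of $f$ is then topologically conjugate to a Frobenius morphism and has the same degree.
So $f$ is bijective and $q$ is a power of $p$.
\end{proof}

\begin{thebibliography}{CMZ20}

\bibitem[CH08]{CH08}
Z.~Chatzidakis and E.~Hrushovski, Difference fields and descent in algebraic dynamics I, II, J. Inst. Math. Jussieu \textbf{7} (2008), 653--686, 687--704.

\bibitem[CMZ20]{CMZ20}
P.~Cascini, S.~Meng and D.-Q.~Zhang, Polarized endomorphisms of normal projective threefolds in arbitrary characteristic, Math. Ann. \textbf{378} (2020), 637--665.

\bibitem[Coh65]{Coh65}
R.~M.~Cohn, Difference algebra, Interscience, 1965.

\bibitem[EM10]{EM10}
H.~Esnault and V.~Mehta, Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles, Invent. Math. \textbf{181} (2010), 449--465.

\bibitem[EM11]{EM11}
H.~Esnault and V.~Mehta, Weak density of the fundamental group scheme, Int. Math. Res. Not. (2011), 3071--3081.

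\bibitem[Fak03]{Fak03}
N.~Fakhruddin, Questions on self maps of algebraic varieties, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell, \'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem[GW10]{GW10}
H.~Gl\"ockner and G.~A.~Willis, Classification of the simple factors appearing in composition series of totally disconnected contraction groups, J. Reine Angew. Math. \textbf{643} (2010), 141--169.

\bibitem[Lan04]{Lan04}
A.~Langer, Semistable sheaves in positive characteristic, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Lan11]{Lan11}
A.~Langer, On the S-fundamental group scheme, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[Lan15]{Lan15}
A.~Langer, Generic positivity and foliations in positive characteristic, Adv. Math. \textbf{277} (2015), 1--23.

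\bibitem[Mil80]{Mil80}
J.~S.~Milne, \'Etale cohomology, Princeton University Press, 1980.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, Deformations of a morphism along a foliation and applications, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 245--268.

\bibitem[Nor82]{Nor82}
M.~V.~Nori, The fundamental group-scheme, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

\bibitem[NZ10]{NZ10}
N.~Nakayama and D.-Q.~Zhang, Polarized endomorphisms of complex normal varieties, Math. Ann. \textbf{346} (2010), 991--1018.

\bibitem[Rai26]{Rai26}
A.~Rai, A note on varieties of non-negative Kodaira dimension with polarized self maps, arXiv:2601.17242.

\bibitem[Tak89]{Tak89}
M.~Takeuchi, A Hopf algebraic approach to the Picard--Vessiot theory, J. Algebra \textbf{122} (1989), 481--509.

\bibitem[Wil94]{Wil94}
G.~A.~Willis, The structure of totally disconnected, locally compact groups, Math. Ann. \textbf{300} (1994), 341--363.

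\end{thebibliography}

\end{document}
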